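# Solid Cores and Interfaces of Self-Attracting Walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A self-attracting walk (SATW) on $\mathbb Z^d$, $d\ge2$, favours visited sites by a factor $\beta=e^u$. Simulations suggest that its cluster is compact whenever the number $S(t)$ of visited sites grows sublinearly. We prove a quantitative version of this statement for every $u\ge0$. The basis is a Harnack inequality that compares the numbers of visits to two sites, uniformly in time. It implies that the walker typically sits at the centre of a completely visited ball of radius at least of order $t/(\beta\langle S(t)\rangle)$. If $\langle S\rangle$ grows linearly, the interface is instead a finite fraction of the cluster. From an exact identity for the net current of the walk we also obtain $\langle S(t)\rangle\le C[(t/\beta)^{d/(d+1)}+t\beta^{-1-1/d}]$ for all $t\ge\beta$. To our knowledge, this is the first bound on the long-time growth rate that improves on the trivial order $1/\beta$. All results also hold for the once-reinforced bond walk.

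## I. Introduction

Random walks that interact with their own past can form structures very different from those of simple random walk. They are usually classified by the exponents $\nu$ and $k$ in

$$\langle |X_t|^2\rangle\sim t^{2\nu},\qquad \langle S(t)\rangle\sim t^k,$$

where $X_t$ is the position and $S(t)$ is the number of visited sites. The SATW [2] is among the simplest such walks. It is predicted to collapse above a critical attraction $u_c$, with $\nu=1/(d+1)$ and $k=d/(d+1)$ [3].

Ordemann, Tomer, Berkolaiko, Havlin and Bunde [1] studied the cluster of visited sites and its interface. They modelled the growth rate as if the walker were uniformly distributed on the cluster, and arrived at two cases:

- (i) The growth is linear, and the interface is a finite fraction of the cluster.
- (ii) Interior sites dominate, and the cluster is compact.

Their simulations place the critical walk in case (ii), with $k=0.80$ in $d=2$ and $k=0.91$ in $d=3$. Neither the uniformity assumption nor the step from sublinear growth to compactness was proved.

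Here we derive the structure of the cluster from its growth, with no assumption on shape or mixing. We then bound the growth from above. We do not prove that $k<1$ for any fixed $u$, and we do not determine the interface dimension at criticality.

Section II defines the models and reviews earlier work. Section III proves the Harnack inequality, and Sec. IV applies it to the cluster and its interface. Section V treats strong attraction. Section VI summarizes the results.

## II. Walks with one-step reinforcement

Let $X_0=0$, $\mathcal C_t=\{X_0,\dots,X_t\}$ and $S(t)=|\mathcal C_t|$. The walker chooses an incident edge with weight $\beta=e^u\ge1$ if the edge is *open*, and with weight $1$ if it is *closed*.

- In the *site model*, which is the SATW, an edge is open when both its endpoints lie in $\mathcal C_t$.
- In the *bond model* of Davis [4], an edge is open once it has been crossed.

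Everything below applies to both. Foster, Grassberger and Paczuski [5] give evidence that the two models behave alike, and argue that $u_c=0$ in $d=2$. Our results do not depend on the value of $u_c$.

The earlier rigorous results concern the bond model. For small $u$, the walk is transient and diffusive in $d\ge6$ [6], and more recently in $d\ge4$ [7]. For large $u$, it is recurrent and has a limit shape on the product of $\mathbb Z$ with a finite graph [8].

The closest work is that of Bou-Rabee and Peres [9]. Improving the exponent $d/(d+2)$ of Ref. [10], they proved $\langle S(t)\rangle\ge c(t/\beta)^{d/(d+1)}$ for all $u$. They also gave an almost sure version and showed that the dependence on $\beta$ is sharp. Finally, they bounded the expected number of visits to a fixed site by $O(t^{1/(d+1)})$. These bounds do not tell whether the cluster is solid or full of holes.

We borrow one idea from Ref. [9]: test the walk against a Green function, and charge the error only once to each edge. Nguyen [11] uses a related Green function representation for excited walks, and our Theorem 3 follows that route. For rotor walks, the analogue of our ball-covering result is deterministic [12]. The new ingredients are a two-point test function, a multiplicative martingale that makes the comparison uniform in time, and the current identity of Sec. V.

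We now fix notation. Constants $c,C>0$ depend only on $d$. We write $\mathcal F_n$ for the history up to time $n$, $\tau_x$ for the time of the first visit to $x$, and $B(x,\rho)$ for the closed Euclidean lattice ball. Put $\Delta f(z)=\sum_{z'\sim z}(f(z')-f(z))$. Let $|\nabla f(e)|$ be the absolute difference of $f$ across the edge $e$, and let $\|\nabla f\|_1=\sum_e|\nabla f(e)|$.

Step $n$, from $X_n$ to $X_{n+1}$, is *fresh* if $n\ge1$ and it uses a closed edge. Let $F(s,t)$ be the set of edges used by fresh steps with $s\le n<t$. **No edge is used by two fresh steps.**

Put $q_0=1/(2d)$. For $n\ge1$ put $q_n=\beta/W_n$, where $W_n$ is the total weight of the edges at $X_n$. The edge just used is open, so $1/(2d)\le q_n\le1$. For a neighbour $y$ of $X_n$,

$$\mathbb P(X_{n+1}=y\mid\mathcal F_n)=\begin{cases}q_n/\beta&\text{if this step is fresh},\\ q_n&\text{otherwise.}\end{cases}\tag{1}$$

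In particular, we have the trivial bound

$$\langle S(t)\rangle\le 2+2dt/\beta.\tag{2}$$

The number of visits and its weighted version are

$$L_{s,t}(x)=\sum_{s\le n<t}1_{\{X_n=x\}},\qquad \ell_{s,t}(x)=\sum_{s\le n<t}q_n1_{\{X_n=x\}}.$$

Thus $\ell\le L\le2d\,\ell$. We omit the index $s$ when $s=0$.

## III. Comparing the visits to two sites

Let $b(\rho)=\beta$ for $d\ge3$, and $b(\rho)=\beta+\log\rho$ for $d=2$. Statements about a stopping time $\tau$ are made on the event $\{\tau<\infty\}$.

**Theorem 1 (Harnack inequality).** *Let $\rho\ge2$, $|x-y|\le\rho$ and $m>0$, and let $\tau$ be a stopping time. Given $\mathcal F_\tau$, with probability at least $1-3e^{-m}$,*

$$L_{\tau,t}(x)\le C\big[L_{\tau,t}(y)+(\beta-1)\rho+m\,b(\rho)\big]\qquad\text{for all }t\ge\tau.\tag{3}$$

The proof uses two lemmas. The first confines the whole effect of the attraction to a sum over fresh edges.

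**Lemma 1.** *Let $g:\mathbb Z^d\to[-\frac12,\frac12]$ satisfy $(\beta-1)|\nabla g(e)|\le\frac14$ on every edge. Given $\mathcal F_\tau$, with probability at least $1-3e^{-m}$, for all $t\ge\tau$,*

$$\sum_z\ell_{\tau,t}(z)\frac{-\Delta g(z)}{1+g(z)}\le4(\beta-1)\sum_{e\in F(\tau,t)}|\nabla g(e)|+m.\tag{4}$$

*Proof.* Put $\varphi_n=1+g(X_n)\in[\frac12,\frac32]$. Let $w_n=\beta$ if step $n$ is fresh and $w_n=1$ otherwise. Define

$$Y_n=1+w_n\frac{\varphi_{n+1}-\varphi_n}{\varphi_n}=\frac{\varphi_{n+1}}{\varphi_n}(1+v_n),\qquad v_n=(w_n-1)\frac{\varphi_{n+1}-\varphi_n}{\varphi_{n+1}}.$$

By hypothesis $|v_n|\le\frac12$, so $1+v_n\ge e^{-2|v_n|}$. The ratios $\varphi_{n+1}/\varphi_n$ telescope, and therefore

$$\prod_{\tau\le n<t}Y_n\ge\frac13\exp\Big[-4(\beta-1)\sum_{e\in F(\tau,t)}|\nabla g(e)|\Big].\tag{5}$$

The factor $w_n$ cancels the factor $1/\beta$ in Eq. (1). Hence

$$\mathbb E[Y_n\mid\mathcal F_n]=1+q_n\Delta g(X_n)/\varphi_n\le\exp[q_n\Delta g(X_n)/\varphi_n].$$

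It follows that $\prod_{\tau\le n<t}Y_n\exp[-q_n\Delta g(X_n)/\varphi_n]$ is a positive supermartingale that starts at $1$. By the maximal inequality, it ever reaches $e^m/3$ with probability at most $3e^{-m}$. On the complementary event, Eq. (5) gives Eq. (4). ∎

We may round $\rho$ up to an integer. Let $U=\{z:|z-x|<2\rho\}$. For $v\in U$, let $G_v$ vanish outside $U$ and solve $-\Delta G_v=\delta_v$ in $U$. We use two standard facts about simple random walk [13, Chaps. 4 and 6].

First, for $z\in U$,

$$0\le G_v(z)\le\begin{cases}C(1+|z-v|)^{2-d},&d\ge3,\\ C\log\dfrac{10\rho}{1+|z-v|},&d=2.\end{cases}\tag{6}$$

Second, for $z\notin U$, the quantity $\Delta G_v(z)$ is the probability that simple random walk from $v$ exits $U$ at $z$. It is nonnegative and harmonic in $v$. The classical Harnack inequality therefore gives $\gamma=\gamma(d)\in(0,1]$ such that

$$\Delta G_y(z)\ge\gamma\,\Delta G_x(z)\qquad(z\notin U,\ |x-y|\le\rho).\tag{7}$$

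**Lemma 2.** *For $v\in U$, we have $|\nabla G_v(e)|\le1$ on every edge, and $\|\nabla G_v\|_1\le C\rho$.*

*Proof.* For $0\le h'<h$, let $T=(\min(G_v,h)-h')_+$. Summation by parts gives

$$\sum_e|\nabla T(e)|^2\le\sum_e|\nabla T(e)||\nabla G_v(e)|=T(v)\le h-h'.\tag{8}$$

Taking $h'$ and $h$ to be the values of $G_v$ at the two ends of an edge proves the first claim.

For the second, let $J$ be the least integer with $2^J\ge5\rho$. For $0\le j\le J$, put $h_j=C2^{j(2-d)}$ if $d\ge3$, and $h_j=C(J-j+1)$ if $d=2$. Put $h_{J+1}=0$. By Eq. (6), $G_v(z)\le h_j$ whenever $1+|z-v|\ge2^j$.

Then $G_v=\sum_{j=0}^JT_j$, where $T_j$ is the truncation between $h_{j+1}$ and $h_j$. The gradient of $T_j$ is supported on at most $C2^{jd}$ edges. By Eq. (8), its squares sum to at most $C2^{j(2-d)}$. The Cauchy–Schwarz inequality gives $\|\nabla T_j\|_1\le C2^j$, and we sum over $j$. ∎

*Proof of Theorem 1.* We may assume $x\ne y$. Take

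$$g=\kappa(\gamma G_x-G_y),\qquad\kappa=c/b(\rho).$$

For small $c$, Eq. (6) and Lemma 2 show that $g$ satisfies the hypotheses of Lemma 1, and that $\|\nabla g\|_1\le C\kappa\rho$.

Inside $U$ we have $-\Delta g=\kappa(\gamma\delta_x-\delta_y)$. Outside $U$ we have $-\Delta g\ge0$, by Eq. (7). Thus Eq. (4) implies

$$\kappa\big[\tfrac23\gamma\,\ell_{\tau,t}(x)-2\ell_{\tau,t}(y)\big]\le C(\beta-1)\kappa\rho+m.$$

Divide by $\kappa$ and use $\ell\le L\le2d\,\ell$. ∎

## IV. The cluster and its interface

The *depth* $D_t(x)$ of a site is its Euclidean distance to $\mathbb Z^d\setminus\mathcal C_t$. Every site at distance less than $D_t(x)$ from $x$ has been visited. The interface consists of the sites of depth $1$, and $I(t)$ is their number. Put $\varepsilon_t=b(t)\log t$.

**Theorem 2 (solid core).**

*(a) For all $t\ge1$ and $\rho\ge1$,*

$$\big\langle\#\{n<t:D_n(X_n)\le\rho\}\big\rangle\le C\beta\rho\,\langle S(t)\rangle.\tag{9}$$

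*(b) For each $t\ge2$, with probability at least $1-t^{-2}$, all sites $x,y$ satisfy*

$$L_t(x)\le C\big[L_t(y)+(\beta-1)|x-y|+\varepsilon_t\big].\tag{10}$$

*In particular, on this event,*

$$L_t(x)\le C\big[(\beta-1)D_t(x)+\varepsilon_t\big].\tag{11}$$

*Proof.* (a) We may assume $\rho\ge2$. Let $K_x$ count all times $n\ge0$ with $X_n=x$ and $D_n(x)\le\rho$. At such a time, some $y\in B(x,\rho)$ has $L_{\tau_x,n+1}(y)=0$. Apply Theorem 1 with $\tau=\tau_x$ and take a union bound over $y$. This gives

$$\mathbb P\Big(K_x>C\big[(\beta-1)\rho+(m+\log\rho)\,b(\rho)\big]\;\Big|\;\mathcal F_{\tau_x}\Big)\le e^{-m}.$$

Since $b(\rho)\log\rho\le C\beta\rho$, we get $\mathbb E[K_x\mid\mathcal F_{\tau_x}]\le C\beta\rho$. Multiply by $1_{\{\tau_x<t\}}$, take expectations and sum over $x$.

(b) Apply Theorem 1 to all pairs in $B(0,t+1)$, with $\tau=0$, $\rho=\max(2,|x-y|)$ and $m=C\log t$. If $|x|>t$, the left side of Eq. (10) vanishes. If $|x|\le t$ and $|y|>t+1$, replace $y$ by the first site outside $B(0,t)$ on a shortest lattice path from $x$ to $y$. That site is unvisited and no farther from $x$. Finally, Eq. (11) follows by taking $y$ to be a nearest unvisited site. ∎

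### Sublinear growth forces a solid core

Choose $n<t$ uniformly at random. Since $D_n(X_n)\ge1$, Eq. (9) gives, for every $\eta>0$,

$$\mathbb P\big(D_n(X_n)\le\eta\rho_t\big)\le C\eta,\qquad\rho_t=\frac{t}{\beta\langle S(t)\rangle}.\tag{12}$$

If $k<1$, the cluster around the walker is therefore completely filled up to distances of order $t^{1-k}$. The critical exponents reported in Ref. [1] would give radii $t^{0.20}$ in $d=2$ and $t^{0.09}$ in $d=3$.

Equivalently, a cluster without deep sites must grow quickly. If all depths in $\mathcal C_t$ are at most $\rho$ with probability at least $\frac12$, then Eq. (9) gives

$$t\le C\beta\rho\langle S(t)\rangle.\tag{13}$$

Suppose, for example, that with probability at least $\frac12$ the cluster is fractal in the following uniform sense: $|\mathcal C_t\cap B(x,r)|\le Kr^{d_f}$ for all $x$ and all $r\ge1$, with fixed $K$ and $d_f<d$. Then its depths are bounded, and $\langle S(t)\rangle$ grows linearly. **Sublinear growth thus excludes $d_f<d$ in this sense.** This is a rigorous form of the argument by which Ref. [1] inferred $d_f=3$ at criticality.

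Depths never exceed $CS(t)^{1/d}$, and $S(t)\le2\langle S(t)\rangle$ with probability at least $\frac12$. So Eq. (13) also gives

$$\langle S(t)\rangle\ge c\,(t/\beta)^{d/(d+1)}.\tag{14}$$

This recovers the bound of Ref. [9] and extends it to the site model.

Part (b) yields pathwise statements. Fix $u>0$ and put $r_t=(t/(\beta-1))^{1/(d+1)}$. By the Borel–Cantelli lemma, Eq. (10) holds almost surely for all large $t$. Averaging it over $y\in B(x,r_t)$ gives

$$\max_xL_t(x)\le C(\beta-1)^{d/(d+1)}\,t^{1/(d+1)}\tag{15}$$

almost surely for all large $t$. This bounds the visits to all sites at once, with no logarithmic loss.

The most visited site has at least $t/S(t)$ visits. Suppose that $S(t)\le Kr_t^d$ for some fixed $K$, as predicted in the collapsed phase. Then, for large $t$, Eq. (11) shows that this site has depth at least $cr_t/K$. A single completely visited ball therefore contains a fraction at least $cK^{-d-1}$ of the cluster.

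### The growth law

References [1,3] obtain $k=d/(d+1)$ from the law $dS/dt\sim S^{-1/d}$, which they derive for a compact cluster. One side of this law holds for every shape, even over short time intervals.

**Theorem 3.** *For each $t\ge2$, with probability at least $1-t^{-2}$, for all $s<t$,*

$$t-s\le C(\beta-1)\,|F(s,t)|\,S(t)^{1/d}+C\varepsilon_tS(t).\tag{16}$$

In the site model $|F(s,t)|\le S(t)-S(s)$. Hence, for $u>0$ and $t-s\ge2C\varepsilon_tS(t)$,

$$\frac{S(t)-S(s)}{t-s}\ge\frac{c}{\beta-1}\,S(t)^{-1/d}.$$

The interval need only exceed the volume of the cluster by a polylogarithmic factor.

*Proof.* There is a function $\Gamma$ on $\mathbb Z^d$ with $-\Delta\Gamma=\delta_0$ whose differences across the edges at $z$ are at most $C(1+|z|)^{1-d}$. It is bounded for $d\ge3$, and $|\Gamma(z)|\le C\log(2+|z|)$ for $d=2$ [13, Chap. 4].

For $|x|\le t$, let $g$ be $\kappa\Gamma(\cdot-x)$ truncated at $\pm\frac12$, with $\kappa=c/b(t)$. For small $c$, Lemma 1 applies and the truncation has no effect on $B(0,t+1)$. Take $\tau=s$ and $m=C\log t$, and use a union bound over $s$ and $x$. We obtain

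$$L_{s,t}(x)\le C(\beta-1)\sum_{\substack{s\le n<t\\ n\text{ fresh}}}(1+|X_n-x|)^{1-d}+C\varepsilon_t.$$

Now sum over $x\in\mathcal C_t$. For every finite set $A$ and every site $z$, we have $\sum_{x\in A}(1+|z-x|)^{1-d}\le C|A|^{1/d}$, since the sum is largest when $A$ consists of the sites nearest to $z$. This gives Eq. (16). ∎

### Linear growth forces a large interface

**Theorem 4.** *For all $t\ge1$,*

$$\langle I(t)\rangle\ge\langle S(t)\rangle\exp\Big[-C(1+u)\frac{t}{\langle S(t)\rangle}\Big].\tag{17}$$

Linear growth therefore implies case (i). Conversely, if $\langle I\rangle\le\langle S\rangle^\alpha$ for some $\alpha<1$ and all large $t$, then Eqs. (14) and (17) give $\langle S(t)\rangle=O(t/\log t)$.

*Proof.* We use the standard method of local path surgery. Since $I(t)\ge1$ and $t/\langle S\rangle\ge\frac12$, we may assume $\langle S\rangle\ge8$. Let $M=\lceil4\cdot5^dt/\langle S\rangle\rceil$ and $Q_y=y+[-2,2]^d$.

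Let $A_y$ be the event that $y\in\mathcal C_t\setminus\{0,X_t\}$ and at most $M$ of the first $t$ steps start in $Q_y$. At most $5^dt/M$ sites violate the last condition. Hence $\sum_y\mathbb P(A_y)\ge\langle S\rangle/2$.

Take a $t$-step path in $A_y$. Replace each passage $z,y,z'$ by a detour from $z$ to $z'$ of length $2$ or $4$ in $(y+[-1,1]^d)\setminus\{y\}$. The new path avoids $y$ and visits a neighbour of $y$ before time $t$. Its length is one of $t,t+2,\dots,t+2M$.

Steps that start outside $Q_y$ keep their probabilities, because the edges at those sites keep their states. At most $3M$ steps of the new path start in $Q_y$, and each has probability at least $1/(2d\beta)$. The old path can be recovered by labelling each of these steps as unchanged, as the start of a detour, or as a later step of a detour. Thus each new path has at most $3^{3M}$ preimages.

Distinct paths of equal length are disjoint events, so

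$$\mathbb P(A_y)\le(M+1)(6d\beta)^{3M}\,\mathbb P(y\notin\mathcal C_t\text{ and }y\text{ has a neighbour in }\mathcal C_t).$$

At most $2d\,I(t)$ sites $y$ have the last property. Summing over $y$ proves Eq. (17). ∎

## V. SATW at strong attraction

We now turn to upper bounds on the growth. A cluster of bounded thickness would gain sites at a rate of order $1/\beta$, as in Eq. (2). The next theorem excludes this at all times, however large.

**Theorem 5.** *For all $\beta\ge1$ and $t\ge\beta$,*

$$\langle S(t)\rangle\le C\Big[(t/\beta)^{d/(d+1)}+t\,\beta^{-1-1/d}\Big].\tag{18}$$

In particular,

$$\limsup_{t\to\infty}\frac{\langle S(t)\rangle}{t}\le Ce^{-(1+1/d)u}.$$

By Eq. (12), the typical depth of the walker is at least of order $\min\{(t/\beta)^{1/(d+1)},e^{u/d}\}$, with no further hypothesis.

For $\beta\le t\le\beta^{2+1/d}$, Eqs. (14) and (18) agree up to constants. In this range $\rho_t$ is of order $\langle S\rangle^{1/d}$, so the radius in Eq. (12) is optimal.

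The proof rests on an exact identity. Let $\theta_t(x,y)$ be the number of steps from $x$ to $y$ up to time $t$, minus the number from $y$ to $x$. Define also

$$Z_t(x,y)=\sum_{n<t}q_n\,1_{\{xy\text{ open at time }n\}}\big(1_{\{X_n=x\}}-1_{\{X_n=y\}}\big).$$

This is the difference between the weighted visits to $x$ and to $y$ since the edge opened. Let $\|\cdot\|$ denote the $\ell^2$ norm over unoriented edges.

**Lemma 3 (current identity).** *For every $\beta\ge1$,*

$$\langle\|\theta_t\|^2\rangle=t-2\sum_{x\ne0}\langle\ell_t(x)\rangle,\qquad\text{and}\qquad\langle\|Z_t\|^2\rangle\le9t.$$

*Proof.* A step from $X_n$ to $y$ changes $\|\theta\|^2$ by $1+2\theta_n(X_n,y)$. The current vanishes on closed edges, and every open edge at $X_n$ is chosen with probability $q_n$. Hence

$$\mathbb E\big[\|\theta_{n+1}\|^2-\|\theta_n\|^2\mid\mathcal F_n\big]=1+2q_n\sum_{y\sim X_n}\theta_n(X_n,y)=1-2q_n1_{\{X_n\ne0\}}.$$

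The last equality holds because the path has entered its current site once more than it has left it, unless that site is the origin. Summing over $n$ proves the identity.

Let $\theta^o$ be the part of $\theta$ contributed by steps along edges that were already open. By Eq. (1), $\theta^o-Z$ is a vector-valued martingale whose increments have second moment at most $1$. Thus $\langle\|\theta^o_t-Z_t\|^2\rangle\le t$. Each edge is crossed at most once while closed, so $\|\theta_t-\theta^o_t\|^2\le t$. The triangle inequality gives the bound on $Z_t$. ∎

For a visited site $y\ne0$, define its *parent* $p(y)=X_{\tau_y-1}$ and put $\xi(y)=\ell_{\tau_y}(p(y))$. The edge between $p(y)$ and $y$ opens exactly at time $\tau_y$. Therefore

$$\ell_t(p(y))-\ell_t(y)=\xi(y)+Z_t(p(y),y)\qquad(t\ge\tau_y).\tag{19}$$

Typically $\xi$ is of order $\beta$, while Lemma 3 says that $Z$ is small on average. The number of visits should then increase along lines of ancestors. The next lemma, a path-counting estimate of the kind used in first-passage percolation, makes the first statement precise.

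**Lemma 4.** *Let $\mu=8de$, and let $z_0,\dots,z_j$ be a lattice path with $z_0\ne0$. Given $\mathcal F_{\tau_{z_0}}$, the probability that $p(z_i)=z_{i-1}$ for all $1\le i\le j$ and $\sum_{i=1}^j\xi(z_i)\le\beta j/\mu$ is at most $(8d)^{-j}$.*

*Proof.* The event is empty unless all $z_i$ are nonzero. While $z_i$ is unvisited, a visit to $z_{i-1}$ at time $n$ leads to $z_i$ with probability $q_n/\beta$. That visit also increases $\ell(z_{i-1})/\beta$ by $q_n/\beta$.

Summing over these visits gives a right-endpoint Riemann sum of a decreasing function. Hence

$$\mathbb E\big[1_{\{p(z_i)=z_{i-1}\}}e^{-\mu\xi(z_i)/\beta}\mid\mathcal F_{\tau_{z_{i-1}}}\big]\le\int_0^\infty e^{-\mu s}\,ds=\frac1\mu.$$

On the event in question, the times $\tau_{z_i}$ increase with $i$. By successive conditioning, the product of the $j$ factors has expectation at most $\mu^{-j}$. Markov's inequality now gives the bound $(e/\mu)^j$. ∎

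*Proof of Theorem 5.* We show that for every integer $j\ge1$,

$$\langle S(t)\rangle\le C\Big[j^d+\frac{t}{\beta j}+\frac{j^{d-1}t}{\beta^2}\Big].\tag{20}$$

Taking $j=\lceil\min\{(t/\beta)^{1/(d+1)},\beta^{1/d}\}\rceil$ then gives Eq. (18). For $j$ below any constant $j_0(d)$, Eq. (20) follows from Eq. (2). So we may assume that $j$ is large.

Call a visited site $z$ *exceptional* if Eq. (3) fails with $x=z$ and $\tau=\tau_z$, for some $y\in B(z,\rho)$ and some time. Here $\rho=\eta j$ and $m=C_1\log j$. We choose the constants in the following order:

- Take $C_1$ so large that, for any $\eta\le1$, the conditional probability of being exceptional given $\mathcal F_{\tau_z}$ is at most $\frac14(2j+1)^{-d}$.
- Take $\eta$ small and then $j_0$ large, so that $\rho\ge2$ and the error $C[(\beta-1)\rho+m\,b(\rho)]$ in Eq. (3) is at most $\beta j/(4\mu)$.

For $y\in\mathcal C_t$, follow parents backwards to obtain $y=z_j,z_{j-1},\dots,z_0$. Assign $y$ to the first of the following five classes that applies.

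1. *The origin is reached within $j$ generations.* There are at most $(2j+1)^d$ such sites.

2. *$\sum_i\xi(z_i)\le\beta j/\mu$.* There are $(2d)^j$ paths from each $z_0$. By Lemma 4, the expected number of such sites is at most $4^{-j}\sum_{z_0}\mathbb P(\tau_{z_0}\le t)\le\langle S(t)\rangle/4$.

3. *$\sum_i|Z_t(z_{i-1},z_i)|\ge\beta j/(2\mu)$.* By Cauchy–Schwarz, the squares along the path sum to at least $\beta^2j/(4\mu^2)$. Each edge lies on the paths of at most $(2j+1)^d$ sites $y$. By Lemma 3, the expected number of such sites is at most $Cj^{d-1}t/\beta^2$.

4. *The site $z_0$ is exceptional.* Each $z_0$ serves at most $(2j+1)^d$ sites $y$. The expected number of such sites is at most $\langle S(t)\rangle/4$.

5. *All remaining sites.* Summing Eq. (19) along the path gives $L_t(z_0)\ge\ell_t(z_0)\ge\beta j/(2\mu)$. Since $z_0$ is not exceptional, every site of $B(z_0,\eta j)$ has at least $c\beta j$ visits. The walker has therefore spent time at least $c\beta j^{d+1}$ in $y+[-2j,2j]^d$. Each step is counted in at most $(4j+1)^d$ of these cubes. Hence there are at most $Ct/(\beta j)$ such sites.

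Add the five bounds and move $\langle S(t)\rangle/2$ to the left side. This proves Eq. (20). ∎

## VI. Concluding remarks

The structure of an SATW cluster is governed by the number of steps per visited site, $t/S(t)$. When this ratio stays bounded, a finite fraction of the cluster is interface. When it diverges, the walker moves inside a solid core whose radius is at least proportional to it. Table I compares these results with the picture of Ref. [1].

| Regime | Ref. [1] (scaling and simulation) | Proved here |
|---|---|---|
| Linear growth | Interface is a finite fraction | Same, Eq. (17) |
| Sublinear growth | Cluster is compact | Solid to radius of order $t/(\beta\langle S\rangle)$ around the walker, Eq. (12) |
| $S=O(t^{d/(d+1)})$ | $d_f=d$ | One solid ball holds a finite fraction of the cluster |
| Growth law | $dS/dt\sim S^{-1/d}$ when collapsed | Lower bound for every shape, Eq. (16) |
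| Large $u$ | $k=d/(d+1)$ | This law for $\beta\le t\le\beta^{2+1/d}$, and growth rate $O(\beta^{-1-1/d})$ at all later times |

*Table I. Predicted and proved properties of the cluster in $d\ge2$.*

Two gaps remain. At criticality, the radius $t^{1-k}$ is smaller than the reported cluster radius $t^\nu$, so our results do not give $k/\nu=d$ there. In addition, Theorem 5 leaves room for linear growth at a very small rate. Lemma 3 controls the current only on average, and cannot exclude a sparse set of fast ancestral lines. Excluding such lines at every scale appears to be the main obstacle to proving that a collapsed phase exists.
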